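\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Hypertournaments and a three-point counterexample]{Extending partial
automorphisms of hypertournaments: a three-point counterexample and an explicit
construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Huang, Pawliuk, Sabok and Wise on the
Hrushovski property for hypertournaments. The failure of the property is
witnessed by two order-preserving partial maps of a three-element chain. The
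same two maps define a proper malnormal subgroup of $F_2$ which is dense in
every pro-$p$ topology. For partial automorphisms with disjoint domains and
disjoint ranges we build the extension explicitly, with no use of profinite
topologies.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Hrushovski \cite{hru} states that every finite graph is an induced
subgraph of a finite graph in which all of its partial automorphisms extend to
automorphisms. A class of finite structures for which the corresponding
statement is true is said to have the \textit{Hrushovski property}, or
\textit{EPPA}. Large families of such classes were found by Herwig and Lascar
\cite{hl}, by Hodkinson and Otto \cite{ho} and by Hubi\v{c}ka, Kone\v{c}n\'y
and Ne\v{s}et\v{r}il \cite{hkn}. None of them includes the tournaments, whose
automorphism groups have odd order, and the following remains open.

\begin{question}[Herwig and Lascar \cite{hl}]\label{question}
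Is every finite tournament contained in a finite tournament in which all of its
partial automorphisms extend to automorphisms?
\end{question}

Huang, Pawliuk, Sabok and Wise \cite{hpsw} asked the same about
\textit{$L$-hypertournaments}, where $L$ is a set of primes (see
Section~\ref{sec:eppa}). Tournaments are the case $L=\{2\}$, and $L$ is called
\textit{nontrivial} if it omits some prime. In this paper we give simpler
proofs of their results. The first one is positive.

\begin{theorem}\label{positive}
Let $L$ be a nontrivial set of primes and let $\varphi_1,\ldots,\varphi_n$ be
partial automorphisms of a finite $L$-hypertournament $M$. Assume that their
domains are pairwise disjoint, and so are their ranges. Then $M$ is a
substructure of a finite $L$-hypertournament in which every $\varphi_i$ extends
to an automorphism.
\end{theorem}

The second one answers the generalized question in the negative. The size of
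the example below is new, and it is the least possible.

\begin{theorem}\label{negative}
Let $p$ be a prime and let $L$ consist of all the other primes. The class of
finite $L$-hypertournaments does not have the Hrushovski property. There is a
counterexample with three points and two partial automorphisms.
\end{theorem}

Herwig and Lascar translated Question~\ref{question} into a question about
closed subgroups of free groups. In \cite{hpsw} this translation is extended to
hypertournaments, and the two theorems above are derived from the next two,
the latter with a different subgroup (see Section~\ref{sec:prelim} for the
terminology).

\begin{theorem}\label{cyclic}
Let $L$ be a nontrivial set of primes. A cyclic subgroup of $F_n$ which is
closed under $l$-roots for all $l\in L$ is closed in the topology generated by
the pro-$p$ topologies with $p\notin L$.
\end{theorem}

\begin{theorem}\label{malnormal}
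The subgroup $H=\langle b,\,a^{-2}ba\rangle$ of $F_2=\langle a,b\rangle$ is
proper and malnormal, and it maps onto every finite nilpotent quotient of
$F_2$. In particular, there is no prime $p$ for which $H$ is closed in the
pro-$p$ topology.
\end{theorem}

The counterexample in \cite{hpsw} has five points. It is analyzed by following
the homology of fiber products up a tower of covers, with the help of a lemma
of Adams and Gersten. Recently, Etedadialiabadi and Gao \cite{eg} recast the
subject in terms of partial permutations. Using arguments from \cite{hpsw} and
from Margolis, Sapir and Weil \cite{msw}, they ruled out nilpotent extensions
for the example given by $\langle a,w^{-1}aw\rangle$ with
$w=bab^{-1}a^{-1}b$. They also extended Theorem~\ref{cyclic} to a statement
about partial permutations with cyclic fundamental group. For a different
notion of hypertournament, due to Cherlin, failures of the Hrushovski property
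were found by Kone\v{c}n\'y \cite{konecny}.

We do not pass between hypertournaments and free groups at all. For
Theorems~\ref{negative} and~\ref{malnormal}, the only fact about finite groups
that we need, besides Cauchy's theorem, is that maximal subgroups of nilpotent
groups are normal. Its use in proving density is classical (see
\cite{rz,msw}). Our contribution is the example. Its two maps preserve a linear
order, so the hypertournament structure requires no work, and the test for
malnormality comes down to a path with two edges. For Theorem~\ref{positive} we
write down the required permutations, using the truncated algebra of Magnus
\cite{magnus} and the valuation functions of \cite{hkn}. Theorem~\ref{cyclic}
is then no longer needed. We include a proof of it, which is the one from
\cite{hpsw} with a shortcut.

\section{Preliminaries}\label{sec:prelim}

Maps and words act from right to left, and they act on tuples coordinatewise.
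For a set $L$ of primes, $L^\perp$ is the set of the remaining primes. An
\textit{$L^\perp$-group} is a finite group whose order has no prime factor in
$L$.

A subgroup $H$ of the free group $F_n$ is \textit{closed under $l$-roots} if
$g^l\in H$ implies $g\in H$. It is \textit{malnormal} if $H\cap gHg^{-1}$ is
trivial for all $g\notin H$. The \textit{pro-$p$ topology} on $F_n$ is the
coarsest one for which all homomorphisms to finite (discrete) $p$-groups are
continuous. Thus $H$ is closed in it if and only if for every $g\notin H$ some
such homomorphism $\theta$ satisfies $\theta(g)\notin\theta(H)$.

We use two textbook facts \cite[Chapters 5 and 6]{robinson}. First, finite
$p$-groups are nilpotent, and every maximal subgroup of a finite nilpotent
group is normal. Second, for every prime $p$, each nontrivial element of a free
group has a nontrivial image in some finite $p$-group. The second fact is
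needed only for Theorem~\ref{cyclic}.

The groups built in the proof of Theorem~\ref{positive} are of the following
form.

\begin{claim}\label{wreath}
Let a finite group $G$ act on a finite set $X$, and by automorphisms on a
finite abelian group $A$. The permutations of $X\times A$ given by
\[
(x,s)\mapsto\bigl(gx,\;g(s+\varepsilon(x))\bigr),
\qquad g\in G,\quad \varepsilon\colon X\to A,
\]
form a group whose order divides $|G|\cdot|A|^{|X|}$.
\end{claim}

\begin{proof}
The maps $(x,s)\mapsto(x,s+\varepsilon(x))$ form a group of order $|A|^{|X|}$,
which is normalized by the maps $(x,s)\mapsto(gx,gs)$.
\end{proof}

\section{Extending partial automorphisms}\label{sec:eppa}

The next definition is that of \cite{hpsw}, phrased with permutations of points
in place of permutations of coordinates.

\begin{definition}
Let $L$ be a set of primes. An \textit{$L$-hypertournament} is a set $M$
equipped, for each $l\in L$, with a set $R_l^M$ of $l$-tuples of distinct
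elements, such that for every $l$-element set $S\subseteq M$:
\begin{itemize}
\item[(a)] some enumeration of $S$ belongs to $R_l^M$;
\item[(b)] if $t$ is an enumeration of $S$ and $\pi\in\Sym(S)$ is an $l$-cycle,
then at least one of $t,\pi t,\ldots,\pi^{l-1}t$ does not belong to $R_l^M$.
\end{itemize}
A \textit{partial automorphism} of $M$ is an isomorphism between two induced
substructures.
\end{definition}

\begin{claim}\label{nocycle}
If $l\in L$, then no partial automorphism of an $L$-hypertournament permutes
$l$ points cyclically. Consequently, the automorphism group of a finite
$L$-hypertournament is an $L^\perp$-group.
\end{claim}

\begin{proof}
By (a), the $l$ points have an enumeration in $R_l^M$, and its images under the
powers of such a map would violate (b). An automorphism of prime order $l$ has
an orbit of size $l$, so the second statement follows from Cauchy's theorem.
\end{proof}

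The rest of this section is not used in the proofs of Theorems~\ref{negative}
and~\ref{malnormal}. It shows that Claim~\ref{nocycle} is the only obstruction
to extending partial automorphisms. Equivalences of this kind are obtained in
\cite{hl,hpsw,eg} through profinite topologies. We use instead the valuation
functions of \cite{hkn}, taken with values in $\F_p$ and over a prescribed
permutation group.

\begin{proposition}\label{lift}
Let $L$ be a nontrivial set of primes and let $\varphi_1,\ldots,\varphi_n$ be
partial automorphisms of a finite $L$-hypertournament $M$. The following are
equivalent:
\begin{itemize}
\item[(i)] the $\varphi_i$ extend to automorphisms of a finite
$L$-hypertournament containing $M$ as a substructure;
\item[(ii)] the $\varphi_i$ extend to permutations $g_i$ of a finite set
$X\supseteq M$ which generate an $L^\perp$-group $G$.
\end{itemize}
\end{proposition}

\begin{proof}
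(i)$\Rightarrow$(ii) This is Claim~\ref{nocycle}.

(ii)$\Rightarrow$(i) Fix $p\in L^\perp$. Let $T$ be the finite set of tuples of
distinct elements of $X$ with length in $L$, and let $\chi\colon T\to\F_p$ be
the indicator function of $\bigcup_l R_l^M$. The group $G$ acts on $A=\F_p^T$
by $(gf)(gt)=f(t)$. Put $N=X\times A$ and identify $x\in M$ with $(x,0)$.

Define $\varepsilon_i\colon X\to A$ by
\[
\varepsilon_i(x)(t)=
\begin{cases}
\chi(t)-\chi(g_it)&\text{if $x$ is the first entry of $t$ outside
$\dom\varphi_i$},\\
0&\text{otherwise},
\end{cases}
\]
and let $\gamma_i(x,f)=\bigl(g_ix,\,g_i(f+\varepsilon_i(x))\bigr)$. As
$\varepsilon_i$ vanishes on $\dom\varphi_i$, the permutation $\gamma_i$ extends
$\varphi_i$. By Claim~\ref{wreath}, the $\gamma_i$ generate an $L^\perp$-group
$\Gamma$.

For every $t=(x_1,\ldots,x_l)\in T$ we have
\[
\sum_{j=1}^l\varepsilon_i(x_j)(t)=\chi(t)-\chi(g_it).
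\]
Indeed, if $t$ has an entry outside $\dom\varphi_i$, this is the definition.
Otherwise both sides are zero, because $\varphi_i$ is a partial automorphism.
It follows that the function
\[
\bigl((x_1,f_1),\ldots,(x_l,f_l)\bigr)\longmapsto \chi(t)+\sum_{j=1}^l f_j(t),
\]
defined whenever $t=(x_1,\ldots,x_l)\in T$, is invariant under each $\gamma_i$,
hence under $\Gamma$. On tuples from $M$ it equals $\chi$. Therefore
\begin{equation}\label{star}
(\Gamma R_l^M)\cap M^l=R_l^M\qquad\text{for all }l\in L.\tag{$\ast$}
\end{equation}

It remains to define the relations on $N$. Fix $l\in L$. For each
$\Gamma$-orbit $O$ of $l$-element subsets of $N$ which contains no subset of
$M$, choose a set $S_O\in O$ and an enumeration $t_O$ of $S_O$. Put
\[
R_l^N=\Gamma R_l^M\cup\bigcup_O\Gamma t_O.
\]
This relation is $\Gamma$-invariant, and by \eqref{star} it induces $R_l^M$ on
$M$. By invariance, it suffices to check (a) and (b) for the subsets of $M$,
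where they are given, and for the sets $S_O$. For $S_O$, condition (a) is
witnessed by $t_O$, and all enumerations that belong to $R_l^N$ lie in the
single orbit $\Gamma t_O$. If (b) failed, some element of $\Gamma$ would
therefore act on $S_O$ as an $l$-cycle. This is impossible, since $l$ does not
divide $|\Gamma|$.
\end{proof}

\section{A counterexample}\label{sec:counterexample}

Here we prove Theorems~\ref{negative} and~\ref{malnormal}. Both come from the
following partial maps of $\{0,1,2\}$:
\[
a\colon\ 0\mapsto1,\ \ 1\mapsto2,\qquad\qquad
b\colon\ 0\mapsto0,\ \ 1\mapsto2.
\]

\begin{lemma}\label{generate}
If $\alpha$ and $\beta$ generate a finite nilpotent group, then so do $\beta$
and $\alpha^{-2}\beta\alpha$, and the two groups are equal.
\end{lemma}

\begin{proof}
Otherwise $\beta$ and $\alpha^{-2}\beta\alpha$ lie in a maximal subgroup $K$ of
$\langle\alpha,\beta\rangle$, and $K$ is normal. Modulo $K$ we have $\beta=1$
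and $1=\alpha^{-2}\beta\alpha=\alpha^{-1}$. So $K$ contains both generators, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
Let $M=\{0,1,2\}$ and let $R_l^M$ consist of the increasing $l$-tuples. Each
$l$-element set has exactly one enumeration in $R_l^M$, so $M$ is an
$L$-hypertournament. The maps $a$ and $b$ preserve the order, so they are
partial automorphisms. Suppose that they extend to automorphisms $\alpha$ and
$\beta$ of a finite $L$-hypertournament. By Claim~\ref{nocycle},
$\langle\alpha,\beta\rangle$ is a $p$-group. Both $\beta$ and
$\alpha^{-2}\beta\alpha$ fix $0$, so by Lemma~\ref{generate} the whole group
fixes $0$. But $\alpha(0)=1$.
\end{proof}

For malnormality we follow pairs of vertices. This is the usual fiber product
test \cite{stallings,km}, which is also used in \cite{hpsw}, and we carry it
out directly.

\begin{proof}[Proof of Theorem~\ref{malnormal}]
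By Lemma~\ref{generate}, $H$ maps onto every finite nilpotent quotient of
$F_2$, so it is dense in every pro-$p$ topology. It remains to see that $H$ is
proper and malnormal.

Let $\Delta$ be the directed graph on $\{0,1,2\}$ whose four edges, labelled
$a$ or $b$, are given by the two partial maps. Attach trees to $\Delta$ so that
every vertex has one incoming and one outgoing edge with each label. Then $F_2$
acts on the vertices, and the stabilizer of $0$ is the fundamental group of
$\Delta$ at $0$. The $a$-edges form a spanning tree of $\Delta$, and the two
$b$-edges give the generators $b$ and $a^{-2}ba$. Hence this stabilizer is $H$,
and $a\notin H$.

If $g\notin H$, then each element of $H\cap gHg^{-1}$ fixes the two distinct
vertices $0$ and $g(0)$. So if $H$ is not malnormal, then after conjugating we
get a nonempty cyclically reduced word $c$ which fixes two distinct vertices.
Read from either of them, $c$ traces a closed walk which never backtracks, even
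at its base point. Such a walk stays in $\Delta$, since otherwise it would
backtrack at a vertex farthest from $\Delta$. Reading $c$ from both vertices at
once, we get a closed walk without backtracking in the graph of the moves that
the partial maps $a$ and $b$ make on ordered pairs of distinct points. This
graph consists of the path
\[
(1,2)\xleftarrow{\ a\ }(0,1)\xrightarrow{\ b\ }(0,2)
\]
and its copy with the coordinates exchanged. It is a forest, so it has no such
walk.
\end{proof}

Two points are not enough for any nontrivial $L$. Indeed, for every prime $p$,
each partial injection of $\{0,1\}$ other than the transposition extends to a
translation of $\Z/p\Z$. The transposition is a partial automorphism only if
$2\notin L$, and then we can take $p=2$. So Proposition~\ref{lift} applies.
Note also that the example does not settle Question~\ref{question}, as $a$ and
$b$ extend to the automorphisms $x\mapsto x+1$ and $x\mapsto2x$ of the Paley
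tournament on $\F_7$.

\section{Cycles and cyclic subgroups}\label{sec:cyclic}

We finish with Theorems~\ref{cyclic} and~\ref{positive}. Their proofs are
independent of each other.

\begin{proof}[Proof of Theorem~\ref{cyclic}]
Let $C=\langle c\rangle$ be the subgroup and let $g\notin C$. We find
$p\in L^\perp$ and a homomorphism $\theta$ to a finite $p$-group with
$\theta(g)\notin\theta(C)$. If $c=1$, take any $p\in L^\perp$ and any $\theta$
with $\theta(g)\neq1$. If $g$ and $c$ do not commute, take any $p\in L^\perp$
and any $\theta$ with $\theta([g,c])\neq1$.

In the remaining case $\langle g,c\rangle$ is an abelian subgroup of a free
group, so it equals $\langle r\rangle$ for some $r\ne1$, and
$C=\langle r^k\rangle$ with $k>1$. Let $p$ be a prime factor of $k$. Since
$r^{k/p}\notin C$ and $r^k\in C$, we have $p\in L^\perp$. Choose $\theta$ with
$\theta(r)\neq1$. As $p$ divides $k$, the group $\theta(C)$ is a proper
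subgroup of the cyclic $p$-group
$\langle\theta(r)\rangle=\langle\theta(g),\theta(c)\rangle$. Hence
$\theta(g)\notin\theta(C)$.
\end{proof}

For Theorem~\ref{positive} we verify condition (ii) of Proposition~\ref{lift}.
That condition can also be extracted from the results of \cite{eg} on cyclic
fundamental groups, but here it has a direct proof. A point on a cycle is
represented by the word read once around a period, and moving along the cycle
conjugates this word. This is an explicit form of the commutator argument of
\cite{hpsw} used above.

\begin{proof}[Proof of Theorem~\ref{positive}]
Fix $p\in L^\perp$. By the disjointness assumptions,
$\varphi_1\cup\cdots\cup\varphi_n$ is a partial injection, so it splits $M$
into directed paths (possibly single points) and directed cycles. It is enough
to find permutations as in Proposition~\ref{lift}(ii) for each piece
separately. Indeed, on the disjoint union of the resulting sets they generate a
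subgroup of a product of $L^\perp$-groups.

A path embeds as an interval in $\Z/p^e\Z$ for large $e$, and we let every
$g_i$ be the translation by $1$.

Now consider a cycle of length $m$. List its points as an $m$-periodic sequence
$(x_j)_{j\in\Z}$ with $x_{j+1}=\varphi_{\lambda(j)}(x_j)$. Let $d$ be the least
period of the sequence of labels $\lambda$, and write $m=dk$. No $l\in L$
divides $k$. Otherwise $q=m/l$ would be a period of $\lambda$, and the partial
automorphism $\varphi_{\lambda(q-1)}\cdots\varphi_{\lambda(0)}$ would permute
the $l$ points $x_0,x_q,\ldots,x_{(l-1)q}$ cyclically, contrary to
Claim~\ref{nocycle}.

Take the ring of polynomials over $\F_p$ in noncommuting variables
$z_1,\ldots,z_n$, modulo all monomials of degree greater than $d$. Its elements
with constant term $1$ form a finite $p$-group $P$ under multiplication. Put
$a_i=1+z_i$ and
\[
u_j=a_{\lambda(j+d-1)}\cdots a_{\lambda(j+1)}a_{\lambda(j)}\in P .
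\]
Since $\lambda(j+d)=\lambda(j)$, we have
$u_{j+1}=a_{\lambda(j)}u_ja_{\lambda(j)}^{-1}$. The part of $u_j$ of degree $d$
is the monomial $z_{\lambda(j+d-1)}\cdots z_{\lambda(j)}$. By the minimality of
$d$, it follows that $u_j=u_{j'}$ if and only if $j\equiv j'\pmod d$. Thus
\[
x_j\longmapsto\bigl(u_j,\lfloor j/d\rfloor\bigr)
\]
is a well-defined injection of the cycle into $P\times\Z/k\Z$. On this set
define
\[
g_i(u,s)=\bigl(a_iua_i^{-1},\,s+\varepsilon(u)\bigr),
\]
where $\varepsilon(u)=1$ for $u=u_{d-1}$ and $\varepsilon(u)=0$ otherwise. Then
$g_{\lambda(j)}$ sends the image of $x_j$ to the image of $x_{j+1}$, so each
$g_i$ extends the restriction of $\varphi_i$ to the cycle. Finally, apply
Claim~\ref{wreath} with $P$ acting on itself by conjugation and trivially on
$\Z/k\Z$. It shows that the $g_i$ generate a group whose order divides
$|P|\cdot k^{|P|}$, and this is an $L^\perp$-group.
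\end{proof}

\end{document}
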